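# The rarest allele principle: sharp logarithmic Sobolev and Nash inequalities for Dirichlet distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the optimal log-Sobolev constant of the Fleming–Viot diffusion with any finite number of alleles equals that of the one-dimensional frequency process of its rarest allele. We prove this when all mutation parameters are at least 1/2, and also when their sum is at most 1/5. The main tool is a rigidity theorem for semilinear equations on the simplex with a convex nonlinearity. For all parameters, we determine the ratio of the spectral gap to the log-Sobolev constant up to an absolute additive error. For the multivariate Dirichlet diffusion, again for all parameters, we find the log-Sobolev constant up to an absolute factor and the exact Nash exponent.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, $\alpha\in(0,\infty)^n$, $\theta=|\alpha|=\sum_i\alpha_i$ and $a=\min_i\alpha_i$. The Dirichlet distribution $\mu_\alpha$ on $\Delta=\{x\in[0,1]^n:\sum x_i=1\}$ has density proportional to $\prod x_i^{\alpha_i-1}$. Put $D_{ij}=\partial_i-\partial_j$. The *Fleming–Viot diffusion* has generator and Dirichlet form

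$$L_\alpha=\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_i(\alpha_i-\theta x_i)\partial_i,$$

$$\mathcal E_\alpha(f)=\int\Gamma(f)\,d\mu_\alpha,\qquad \Gamma(f)=\sum_{i<j}x_ix_j(D_{ij}f)^2 .$$

Its spectral gap is $\theta$. Its log-Sobolev constant $C(\alpha)$ is the largest $c$ such that

$$\tfrac c2\operatorname{Ent}_{\mu_\alpha}(f^2)\le\mathcal E_\alpha(f)\quad\text{for all } f,\tag{1}$$

where $\operatorname{Ent}_\mu(g)=\mu(g\log g)-\mu(g)\log\mu(g)$. The case $n=2$ is the Wright–Fisher diffusion on $[0,1]$, whose constant we denote by $\kappa(\alpha_1,\alpha_2)$.

The *multivariate Dirichlet diffusion* has an extra coordinate $x_0$ with parameter $\alpha_0>0$. Its form is

$$\mathcal E^\star(f)=\int\Gamma^\star(f)\,d\mu_{(\alpha_0,\alpha)},\qquad \Gamma^\star(f)=\sum_{i=1}^nx_0x_i(D_{i0}f)^2 .$$

Its spectral gap is $\alpha_0$ [FMW], and we denote its log-Sobolev constant by $C^\star$. The symbols $\theta$ and $a$ always refer to $\alpha_1,\dots,\alpha_n$ only.

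The *Nash inequality with exponent $p$* states that $\|f\|_2^2\le K\mathcal E(f)^{p/(p+1)}\|f\|_1^{2/(p+1)}$ for all $f$ of mean zero.

### 1.2 Previous results

Wang and Zhang [WZ] asked for the sharp log-Sobolev constants of the Wright–Fisher, Fleming–Viot and GEM processes, and for estimates of $C^\star$. The GEM process is a product of Wright–Fisher diffusions in stick-breaking coordinates [FW], so its constant reduces to $\kappa$ by tensorization. The Fleming–Viot process is not such a product. The best results I know are the following.

* Stannat [S] proved $C(\alpha)\ge a/160$. For $a\ge\frac12$, the curvature-dimension method [BGL] gives $C(\alpha)\ge(2\theta-1)/4$.
* Miclo [M1, M2] studied projections of log-Sobolev inequalities, and showed that the Laguerre operator with small parameter $b$ has constant of order $1/\log(1/b)$. Projecting from a product of gamma laws gives the order of magnitude of $C(\alpha)$ for $\theta\ge2$.
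* Wang and Zhang proved the Nash inequality for $\mathcal E^\star$ with exponent $(\alpha_0-1)^++\sum_{i=1}^n\max(1,2\alpha_i)$. They showed that it is sharp if $\alpha_0\ge1$ and $\alpha_1,\dots,\alpha_n\le\frac12$. They deduced $C^\star>0$, without an explicit bound.
* Kerkyacharian, Petrushev and Xu [KPX] proved two-sided Gaussian bounds for the heat kernel of $L_\alpha$. These determine the Nash exponent of $\mathcal E_\alpha$.

### 1.3 New results

**Theorem 1 (rarest allele principle).** *Suppose that $a\ge\frac12$ or $\theta\le\frac15$. Then, for every $n\ge2$,*

$$C(\alpha)=\kappa(a,\theta-a).$$

*Every nonconstant nonnegative extremal of (1) has the form $U(x_i)$, with $\alpha_i=a$ and $U'>0$.*

The number $\kappa(a,\theta-a)$ is determined by an ordinary differential equation. It is the infimum of those $c>0$ for which

$$x(1-x)U''+(a-\theta x)U'+cU\log U=0\tag{2}$$

has a smooth positive solution on $[0,1]$ with $\mu_{(a,\theta-a)}(U^2)<1$ (see §6). Theorem 1 is a diffusion analogue of a theorem of Diaconis and Saloff-Coste [DS]: the log-Sobolev constant of the chain that resamples from $\pi$ depends only on $\min\pi$.

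For $a\ge\frac12$, much more is true. Call $\Phi\in C^1[0,\infty)$ *admissible* if $\Phi'$ is convex. Examples are positive multiples of $s^2\log s$, of $s^q$ for $q\ge2$, and of $-s^q$ for $1\le q\le2$. Put

$$J_\Phi(f)=\int\Phi(f)\,d\mu_\alpha-\mathcal E_\alpha(f),\qquad S_\alpha(\Phi)=\sup\{J_\Phi(f):f\in C^\infty(\Delta),\ f>0,\ \|f\|_2=1\}.$$

**Theorem 2.** *Let $a\ge\frac12$.*

*(i) Let $u\in C^\infty(\Delta)$ be a nonconstant solution of $L_\alpha u+F(u)=0$, where $F$ is smooth and $F''>0$ near the range of $u$. If $L_\alpha+F'(u)$ has at most one positive eigenvalue, then $u=U(x_i)$ for some $i$, with $U'>0$.*

*(ii) $S_\alpha(\Phi)=S_{(a,\theta-a)}(\Phi)$ for every admissible $\Phi$.*

*The threshold $\frac12$ cannot be lowered: (ii) fails whenever $n\ge3$ and two of the $\alpha_i$ are less than $\frac12$.*

The next two theorems hold for all parameters.

**Theorem 3.** *Let $\ell=\log^+\dfrac{\theta}{a(1+\theta)}$. Then*

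$$\max(2,\ell)\le\frac{2\theta}{C(\alpha)}\le\ell+12,\tag{3}$$

$$\max\Big(2,\ \tfrac12\log\tfrac1a-2\Big)\le\frac{2\alpha_0}{C^\star}\le2\log^+\tfrac1a+25.\tag{4}$$

**Theorem 4.** *Let $p(\alpha)=\max_j\sum_{i\ne j}\max(\alpha_i,\frac12)$. The smallest Nash exponent is $p(\alpha)$ for $\mathcal E_\alpha$, and $\alpha_0+2p(\alpha)$ for $\mathcal E^\star$.*

In (3), the new point is the bounded additive error. In Theorem 4, the new part is the exponent of $\mathcal E^\star$.

**What is not proved.** I do not give a closed formula for $\kappa$. I expect Theorem 1 to hold also when $a<\frac12$ and $\theta>\frac15$, but have not proved it. In that range, (3) shows that $2\theta/C(\alpha)$ and $2\theta/\kappa(a,\theta-a)$ differ by at most 12. Also, Proposition 8 below gives the sharp constant for all monotone functions.

**Method.** The derivatives $D_{ij}u$ of an extremal are eigenfunctions of different Fleming–Viot operators with the same potential and the same eigenvalue. We show that they are ground states. Convexity orders the ground state eigenvalues strictly, so most of these derivatives must vanish. The idea that convexity and Morse index one force symmetry goes back to Pacella [P], who studied balls and annuli. The variational approach to (1) is due to Rothaus [R].

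## 2. Preliminaries

The letter $K$ denotes constants that may depend on the parameters. "Smooth" means smooth up to the boundary. For $\beta\in(0,\infty)^n$, let $H_\beta$ be the domain of $\mathcal E_\beta$, in which polynomials are dense, and let $P_t^\beta=e^{tL_\beta}$. We use four standard facts.

**(F1)** $L^2(\mu_\beta)=\bigoplus_k\mathcal P_k$, where $\mathcal P_k$ consists of the polynomials of degree $k$ orthogonal to those of lower degree. On $\mathcal P_k$ we have $L_\beta=-k(k+|\beta|-1)$.

**(F2)** For $t\le1$, $\|P_t^\beta\|_{1\to\infty}\le Kt^{-p}$ with $p=p(\beta)$ ([KPX], or §7). For each $t>0$ there is $d(t)>0$ such that $P^\beta_tf\ge d(t)\mu_\beta(f)$ for all $f\ge0$ [EG, KPX].

By interpolation, $(1-L_\beta)^{-1}$ maps $L^r$ to $L^s$ if $0\le\frac1r-\frac1s<\frac1p$. Moreover, $H_\beta$ embeds compactly in $L^q$ for some $q>2$.

**(F3)** Direct computation gives, for $i\ne j$,

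$$D_{ij}L_\beta=(L_{\beta+e_i+e_j}-|\beta|)D_{ij},\qquad L_{\beta+e_i}-L_{\beta+e_j}=D_{ij},$$

$$d\mu_{\beta+e_i+e_j}=\frac{|\beta|(|\beta|+1)}{\beta_i\beta_j}\,x_ix_j\,d\mu_\beta .$$

Thus $D_{ij}:H_\beta\to L^2(\mu_{\beta+e_i+e_j})$ is bounded. By density of polynomials,

$$D_{ij}(A-L_\beta)^{-1}f=(A+|\beta|-L_{\beta+e_i+e_j})^{-1}D_{ij}f\qquad(f\in H_\beta,\ A>0).\tag{5}$$

**(F4)** Alleles can be merged. On functions of the sums of coordinates over the blocks of a partition, the measure, form and generator are those of the correspondingly summed parameters. In particular, $C(\alpha)\le\kappa(a,\theta-a)$ and $S_\alpha\ge S_{(a,\theta-a)}$.

**Lemma 5 (regularity).** *Let $u\in\operatorname{Dom}L_\beta$ solve $L_\beta u=G(x,u)$. Then $u$ is smooth in each of the following cases:*

* *$u$ takes values in a compact interval $I$, and $G$ is smooth near $\Delta\times I$;*
* *$G$ is smooth on $\Delta\times\mathbb R$, and $|G(x,s)|\le K(1+|s|)$.*

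*Proof.* Any $v$ in the domain with $|L_\beta v|\le K(1+|v|)$ is bounded: write $v=(1-L_\beta)^{-1}(v-L_\beta v)$ and apply (F2) finitely many times. So the second case reduces to the first.

Consider a derivative $v=D_{i_kj_k}\cdots D_{i_1j_1}u$, and put $\beta'=\beta+\sum_m(e_{i_m}+e_{j_m})$. We claim that $v$ is bounded, that $v\in\operatorname{Dom}L_{\beta'}$, and that $L_{\beta'}v\in H_{\beta'}$. This is true for $k=0$.

Suppose it holds for orders below $k$. By (5), $v\in\operatorname{Dom}L_{\beta'}$ and

$$L_{\beta'}v=(G_u(x,u)+\text{const})\,v+g.$$

Here $g$ is a smooth function of $x$ and of the derivatives of $u$ obtained by omitting at least one of the $k$ factors. These are bounded. They lie in $H_{\beta'}$, because $H_\gamma\subset H_{\beta'}$ when $\gamma\le\beta'$. Hence $v$ is bounded by the first paragraph, and the right side lies in $H_{\beta'}$. This proves the claim.

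All derivatives of $u$ are therefore bounded on the open simplex, so $u$ is smooth on $\Delta$. ∎

For smooth $V$, let $\Lambda(\beta)$ be the largest eigenvalue of $L_\beta+V$ in $L^2(\mu_\beta)$. By (F2), Lemma 5 and the Perron–Frobenius theorem, it is simple and has a smooth eigenfunction $\varphi_\beta$ that is strictly positive on $\Delta$. Every eigenfunction of constant sign is a multiple of $\varphi_\beta$.

**Lemma 6 (comparison of ground states).** *If $D_{jk}V\ge0$ and $D_{jk}V\not\equiv0$, then $\Lambda(\gamma+e_j)>\Lambda(\gamma+e_k)$ for every $\gamma\in(0,\infty)^n$.*

*Proof.* Put $\beta=\gamma+e_k$ and $\varphi=\varphi_\beta$. Let $\mathcal C$ be the $L^2(\mu_\beta)$-closure of the polynomials $f$ with $f\ge0$ and $D_{jk}f\ge0$ on $\Delta$. It contains every smooth $f$ with these properties, as we see by approximating $f+\varepsilon(1+x_j)$ in $C^1$.

Hence $\mathcal C$ is invariant under multiplication by $e^{tV}$. It is also invariant under $P_t^\beta$, since $D_{jk}P_t^\beta=e^{-|\beta|t}P_t^{\beta+e_j+e_k}D_{jk}$ on polynomials. By the Trotter formula, $e^{t(L_\beta+V-\Lambda(\beta))}1\in\mathcal C$. Letting $t\to\infty$ gives $D_{jk}\varphi\ge0$.

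If $D_{jk}\varphi\equiv0$, differentiating the eigenvalue equation gives $\varphi D_{jk}V\equiv0$, which is false. So, with $\psi=\varphi_{\gamma+e_j}$, (F3) yields

$$\big(\Lambda(\gamma+e_j)-\Lambda(\gamma+e_k)\big)\int\varphi\psi\,d\mu_{\gamma+e_j}=\int\psi\,D_{jk}\varphi\,d\mu_{\gamma+e_j}>0.\qquad∎$$

## 3. Monotone functions

In this section $\alpha$ is arbitrary. Call $f$ *ordered* if $D_{i,i+1}f\ge0$ for all $i<n$. Call it *monotone* if it is ordered after relabelling the alleles. Since $D_{ik}=D_{ij}+D_{jk}$, a smooth function is monotone exactly when no $D_{ij}f$ changes sign.

Suppose that $u$ is smooth and $L_\alpha u+F(u)=0$. Put $V=F'(u)$ and $w_{ij}=D_{ij}u$. By (F3),

$$(L_{\alpha+e_i+e_j}+V)\,w_{ij}=\theta\,w_{ij}.\tag{6}$$

**Proposition 7 (rigidity).** *Suppose also that $u$ is ordered and nonconstant, and that $F''>0$ on its range. Then $u=U(x_1+\dots+x_m)$ for some $m<n$, with $U'>0$ on $[0,1]$.*

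*If $m\ge2$, there are $\eta>0$ and a smooth sign-changing $v$, orthogonal to $u$, such that $(L_\alpha+V)v=\eta v$. Moreover, $u+\varepsilon v$ is ordered for small $\varepsilon>0$.*

*Proof.* Write $\Lambda_{ij}=\Lambda(\alpha+e_i+e_j)$. For $i<j$ we have $w_{ij}\ge0$. So (6) gives $\Lambda_{ij}=\theta$ and $w_{ij}>0$ whenever $w_{ij}\not\equiv0$.

Suppose that $i<j<k$ and that neither $w_{ij}$ nor $w_{jk}$ vanishes identically. Then $w_{ik}=w_{ij}+w_{jk}\not\equiv0$, so $\Lambda_{ij}=\Lambda_{ik}=\theta$. But $D_{jk}V=F''(u)w_{jk}>0$, so Lemma 6 gives $\Lambda_{ij}>\Lambda_{ik}$, a contradiction. Thus exactly one of the functions $w_{m,m+1}$ is nonzero. This proves the first assertion.

Now let $m\ge2$. Put

$$s=x_1+\dots+x_m,\qquad b=\alpha_1+\dots+\alpha_m,\qquad \xi=bx_1-\alpha_1s.$$

Since $D_{2,m+1}V>0$, Lemma 6 gives $\Lambda_{12}>\Lambda_{1,m+1}=\theta$. Since $V$ depends only on $s$, (F4) shows that $\varphi_{\alpha+e_1+e_2}=g(s)$ for some $g>0$.

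We have $L_\alpha\xi=-\theta\xi$ and $\Gamma(\xi,s)=(1-s)\xi$. For $v=\xi g(s)$ it follows that

$$L_\alpha v=\xi\big(L_\alpha g+2(1-s)g'-\theta g\big)=\xi\,(L_{\alpha+e_1+e_2}-\theta)g .$$

So $(L_\alpha+V)v=(\Lambda_{12}-\theta)v$. The conditional mean of $\xi$ given $s$ is zero, so $v$ changes sign and is orthogonal to $u$.

Finally, $D_{12}v=bg>0$, and $D_{i,i+1}v=0$ for $i\notin\{1,m\}$. Since $D_{m,m+1}u\ge\min U'>0$, the function $u+\varepsilon v$ is ordered for small $\varepsilon>0$. ∎

We shall use the second variation of $J_\Phi$. Let $u$ be a smooth solution of $L_\alpha u+\frac12\Phi'(u)=\lambda u$ with $\|u\|_2=1$, where $\Phi$ is smooth near the range of $u$. Put $V=\frac12\Phi''(u)-\lambda$. For smooth $v\perp u$,

$$J_\Phi\Big(\frac{u+\varepsilon v}{\|u+\varepsilon v\|_2}\Big)=J_\Phi(u)+\varepsilon^2\int v\,(L_\alpha+V)v\,d\mu_\alpha+o(\varepsilon^2).\tag{7}$$

**Proposition 8.** *Let $\Phi$ be admissible, and let $f$ be smooth, positive and ordered, with $\|f\|_2=1$. Then*

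$$J_\Phi(f)\le S_{(b,\theta-b)}(\Phi)\qquad\text{for all }0<b\le\alpha_1 .$$

*Proof.* Call $\Psi\in C^\infty(\mathbb R)$ *regular* if $\Psi''$ is bounded and $\Psi'''>0$. We first treat regular $\Psi$, allowing functions of either sign. Put $F=\Psi'/2$.

*Step 1: an ordered maximizer solves the Euler–Lagrange equation.* The ordered functions form a closed convex cone in $H_\alpha$. The embedding $H_\alpha\subset L^2$ is compact and $\Psi$ grows at most quadratically. So $J_\Psi$ has a maximizer $u$ among ordered functions of unit $L^2$ norm.

Put $\lambda=\mu_\alpha(uF(u))-\mathcal E_\alpha(u)$ and

$$T(v)=\int(F(u)-\lambda u)v\,d\mu_\alpha-\mathcal E_\alpha(u,v).$$

Then $T(u)=0$. The first variation gives $T(g)\le0$ for every ordered $g\in H_\alpha$.

Choose $A>0$ with $F'+A-\lambda\ge0$, and set

$$g=(A-L_\alpha)^{-1}\big(F(u)+(A-\lambda)u\big).$$

By (5), $g$ is ordered. Also $T(v)=\mathcal E_\alpha(g-u,v)+A\mu_\alpha((g-u)v)$ for all $v$. Hence

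$$\mathcal E_\alpha(g-u)+A\|g-u\|_2^2=T(g)-T(u)\le0.$$

So $g=u$, that is, $L_\alpha u+F(u)=\lambda u$. By Lemma 5, $u$ is smooth.

*Step 2: the maximizer depends only on $x_1$.* If $u$ is nonconstant, apply Proposition 7 to the nonlinearity $F(s)-\lambda s$. By (7), the case $m\ge2$ contradicts maximality.

Let $M(b)$ be the maximum of $J_\Psi$ over nondecreasing unit-norm functions of $x_1$ for the two-allele parameter $(b,\theta-b)$. We have shown that the ordered maximum for $\alpha$ is $M(\alpha_1)$. Each $M(b)$ is attained by a smooth function.

*Step 3: $M$ is nonincreasing.* Let $b<b'<\theta$, and apply Step 2 to the parameter $(b,b'-b,\theta-b')$. Its ordered maximum is $M(b)$. Nondecreasing functions of $x_1+x_2$ are ordered, so $M(b')\le M(b)$.

*Step 4: approximation.* Given an admissible $\Phi$ and $R,\varepsilon>0$, there is a regular $\Psi$ with

$$\Psi\ge\Phi-\varepsilon\ \text{ on }[0,R],\qquad\Psi(s)\le\Phi(|s|)+\varepsilon(1+s^2)\ \text{ on }\mathbb R.\tag{8}$$

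To construct it, take $k$ large and put $G_k(s)=\inf_{t\ge0}\{\Phi'(t)+k|s-t|\}$. This function is convex and Lipschitz on $\mathbb R$. On $[0,\infty)$ it increases to $\Phi'$ locally uniformly as $k\to\infty$.

For $s<0$, the primitive $\Phi(0)+\int_0^sG_k$ equals $\Phi(0)+G_k(0)s-ks^2/2$. Convexity of $\Phi'$ gives $\Phi(t)\ge\Phi(0)-K(t+t^2)$. So this primitive satisfies (8), with $\varepsilon/2$, for large $k$. Now mollify $G_k$ and add a small positive multiple of $\sqrt{1+s^2}$. The resulting primitive is regular and satisfies (8).

Take $R=\max f$, and let $g$ be a smooth maximizer for $M(b)$. Then

$$J_\Phi(f)\le J_\Psi(f)+\varepsilon\le J_\Psi(g)+\varepsilon\le\int\Phi(|g|)\,d\mu_{(b,\theta-b)}-\mathcal E_{(b,\theta-b)}(g)+3\varepsilon .$$

The smooth positive functions $\sqrt{(g^2+\delta)/(1+\delta)}$ have unit norm and no more energy than $g$. They converge uniformly to $|g|$ as $\delta\to0$. So the right side is at most $S_{(b,\theta-b)}(\Phi)+3\varepsilon$. ∎

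## 4. Proof of Theorem 2

**Lemma 9.** *Let $\alpha_i,\alpha_j\ge\frac12$, and let $u$ be a smooth solution of $L_\alpha u+F(u)=0$. If $L_\alpha+F'(u)$ has at most one positive eigenvalue, then $w=D_{ij}u$ does not change sign.*

*Proof.* Put $V=F'(u)$, $Q(v)=\mathcal E_\alpha(v)-\mu_\alpha(Vv^2)$ and $\omega=\sqrt{x_ix_j}$. One computes

$$\Gamma(\omega)=\tfrac14(x_i+x_j)-\omega^2,\qquad L_\alpha(\omega^2)=\alpha_ix_j+\alpha_jx_i-2(\theta+1)\omega^2.$$

Approximation by $\sqrt{x_ix_j+\delta}$ shows that $\omega\in H_\alpha$. For Lipschitz $\psi$, we have $\Gamma(\omega\psi)=\omega^2\Gamma(\psi)+\psi^2\Gamma(\omega)+\frac12\Gamma(\omega^2,\psi^2)$. Integrating the last term by parts gives

$$Q(\omega\psi)=\int\big(\Gamma(\psi)+(\theta-V)\psi^2\big)\omega^2\,d\mu_\alpha-\frac12\int\big((\alpha_i-\tfrac12)x_j+(\alpha_j-\tfrac12)x_i\big)\psi^2\,d\mu_\alpha.\tag{9}$$

Suppose that $w$ changes sign. Choose $\psi=c_1w^++c_2w^-\not\equiv0$ such that $v=\omega\psi$ is orthogonal to $\varphi_\alpha$. Testing (6) against $w^+$ and $w^-$ shows that the first integral in (9) vanishes.

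By hypothesis, $Q\ge0$ on $\varphi_\alpha^\perp$. So (9) forces $\alpha_i=\alpha_j=\frac12$ and $Q(v)=0$. The spectral theorem then gives $(L_\alpha+V)v=0$, and $v$ is smooth by Lemma 5.

Near a relative interior point of the face $x_i=0$, use the coordinate $t=\sqrt{x_i}$. Since $x_i\partial_i^2+\frac12\partial_i=\frac14\partial_t^2$, the operator $L_\alpha+V$ extends across $t=0$ as an elliptic operator with smooth coefficients.

As $v$ is smooth in $x$ and vanishes on this face, $v=O(t^2)$. Its extension by zero to $t<0$ is therefore a $C^{1,1}$ solution. A solution of such an equation on a connected open set that vanishes on an open subset vanishes identically [A]. Hence $v\equiv0$ on the open simplex, a contradiction. ∎

*Proof of (i).* By Lemma 9, $u$ is monotone, so Proposition 7 applies after relabelling. If $m\ge2$, then $L_\alpha+V$ has a positive eigenvalue with a sign-changing eigenfunction. The top eigenvalue is then a second positive eigenvalue. Hence $m=1$.

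*Proof of (ii).* Let $\Psi$ be regular. By compactness, $J_\Psi$ has a maximizer among all unit-norm functions in $H_\alpha$. It is smooth by Lemma 5. By (7), its linearized operator is nonpositive on a subspace of codimension one, and so has at most one positive eigenvalue.

By Lemma 9, the maximizer is monotone. Steps 2 and 3 above give $\max J_\Psi\le M(a)$. Step 4 now applies to every smooth positive $f$ of unit norm, and gives $S_\alpha(\Phi)\le S_{(a,\theta-a)}(\Phi)$. The reverse inequality is (F4). ∎

The sharpness of the threshold is proved at the end of §7.

## 5. Proof of Theorem 3

Put $\bar a=\min(a,1)$ and $\hat\theta=\theta/(1+\theta)$. Write $(b)_k=b(b+1)\cdots(b+k-1)$. The next proof uses the gamma representation of $\mu_\alpha$, as in the projection method of [M1], but applies it one degree at a time.

**Proposition 10.** *For every polynomial $f=\sum_kf_k$, with $f_k\in\mathcal P_k$,*

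$$\operatorname{Ent}_{\mu_\alpha}(f^2)\le\sum_{k\ge1}\Big(k\big(12+\log\tfrac1{\bar a}\big)+\log\hat\theta\Big)\|f_k\|_2^2.\tag{10}$$

*Proof. Step 1: Laguerre polynomials.* Let $p_k$ be the orthonormal polynomials of the gamma law of shape $b\ge a$, and put $\rho=\bar a^{1/4}/10$. We claim that $p_k\mapsto\rho^kp_k$ defines a contraction from $L^2$ to $L^4$. For $b\ge\frac12$, this holds for all $\rho\le\frac13$, by the classical hypercontractivity of the Laguerre semigroup [BGL].

Let $b\le1$. Up to sign,

$$p_k(z)=\Big(\frac{k!}{(b)_k}\Big)^{1/2}\sum_{j=0}^k\frac{(-1)^j(b)_k}{(b)_j\,(k-j)!\,j!}\,z^j.$$

For $1\le j\le k$ we have

$$\|z^j\|_4^4=(b)_{4j}\le b\,(4^jj!)^4,\qquad \frac{(b)_k}{(b)_j}\le\frac{k!}{j!},\qquad \frac bk\le\frac{(b)_k}{k!}\le b.$$

Thus $\|p_k\|_4\le(k/b)^{1/2}b^{1/4}\sum_j\binom kj4^j=5^k\sqrt k\,b^{-1/4}$ for $k\ge1$.

Put $g=\sum_{k\ge1}\rho^kc_kp_k$ and $\sigma^2=\sum_{k\ge1}c_k^2$. Then $\|g\|_2\le\sigma/10$, and $\|g\|_4\le\sigma(\sum_k k4^{-k})^{1/2}=2\sigma/3$. Since $g$ has mean zero,

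$$\|c_0+g\|_4^4\le c_0^4+8c_0^2\|g\|_2^2+3\|g\|_4^4\le(c_0^2+\sigma^2)^2 .$$

This proves the claim. By Minkowski's inequality, the contraction property tensorizes.

*Step 2: passage to the simplex.* Let $z_i$ be independent gamma variables of shapes $\alpha_i$, and let $Z=\sum z_i$. Then $x=z/Z$ has law $\mu_\alpha$ and is independent of $Z$.

For $h\in\mathcal P_k$ with $k\ge1$, the function $Z^kh(x)$ is a polynomial of degree $k$ in $z$. By independence, it is orthogonal to every monomial of lower degree. Step 1 therefore gives $\|Z^k\|_4\|h\|_4\le\rho^{-k}\|Z^k\|_2\|h\|_2$. Since $(\theta)_{2k}^2/(\theta)_{4k}\le\hat\theta$, we obtain

$$\|h\|_4\le2^{-k}e^{\tau_k}\|h\|_2,\qquad\text{where }4\tau_k=k\big(4\log20+\log\tfrac1{\bar a}\big)+\log\hat\theta .$$

The same bound follows for complex $h$.

*Step 3: interpolation.* Fix a degree $d$ and put $T_\zeta f=\sum_{k=1}^de^{-\zeta\tau_k}f_k$. For $\operatorname{Re}\zeta=0$, $\|T_\zeta\|_{2\to2}\le1$. For $\operatorname{Re}\zeta=1$, Cauchy–Schwarz gives $\|T_\zeta\|_{2\to4}\le3^{-1/2}$. Stein's interpolation theorem yields

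$$\|T_tf\|_{q(t)}\le3^{-t/2}\|f\|_2,\qquad 1/q(t)=\tfrac12-\tfrac t4,\quad 0\le t\le1.$$

If $f$ has mean zero and degree at most $d$, equality holds at $t=0$. Differentiating there gives

$$\operatorname{Ent}(f^2)\le4\sum_k\tau_k\|f_k\|_2^2-2\log3\,\|f\|_2^2 .$$

For general $f$, use Rothaus's lemma [BGL, Lemma 5.1.4]: $\operatorname{Ent}(f^2)\le\operatorname{Ent}((f-f_0)^2)+2\|f-f_0\|_2^2$. Since $\log3>1$ and $4\log20<12$, (10) follows. ∎

**Proof of (3).** Since $\log(\hat\theta/\bar a)\le\ell$ and $\log(1/\hat\theta)\le1/\theta$, the $k$-th coefficient in (10) is at most

$$k(12+\ell)+\frac{k-1}\theta\le\frac{12+\ell}\theta\,k(k+\theta-1).$$

Together with (F1), this gives the upper bound.

The log-Sobolev constant is at most the spectral gap, so $2\theta/C(\alpha)\ge2$. For the other lower bound, take $f=x_i$ with $\alpha_i=a$. Then $\mathcal E_\alpha(f)/\|f\|_2^2=(\theta-a)/(a+1)\le\theta$. Let $\psi_0$ be the digamma function. Using $\psi_0'(t)\le1/(t-1)$,

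$$\frac{\operatorname{Ent}(f^2)}{\|f\|_2^2}=2\psi_0(a+2)-2\psi_0(\theta+2)+\log\frac{(\theta)_2}{(a)_2}\ge\log\frac{\theta(a+1)}{a(\theta+1)}\ge\log\frac{\hat\theta}a.\qquad∎$$

**Proof of (4).** Use the coordinates $s=x_0$ and $y=(x_1,\dots,x_n)/(1-s)$. They are independent, with laws $\nu=\mathrm{Beta}(\alpha_0,\theta)$ and $\mu_\alpha$. Let $\Gamma_y$ be the Fleming–Viot carré du champ in $y$, and $\bar\Gamma$ the one in all $n+1$ coordinates. Then

$$\bar\Gamma(f)=s(1-s)(\partial_sf)^2+\frac{\Gamma_y(f)}{1-s},\qquad\Gamma^\star(f)=\bar\Gamma(f)-\Gamma_y(f)=s(1-s)(\partial_sf)^2+\frac{s\,\Gamma_y(f)}{1-s}.\tag{11}$$

Expand a polynomial $f$ in orthonormal polynomials of $y$. The coefficient $g(s)$ of one of degree $k\ge1$ is a polynomial vanishing at $s=1$. Integration by parts gives

$$\int\Big(s(1-s)g'^2+\frac{k(k+\theta-1)s}{1-s}g^2-\alpha_0k\,g^2\Big)d\nu=\int s(1-s)\Big(g'+\frac{kg}{1-s}\Big)^2d\nu\ge0 .$$

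Hence $\mathcal E^\star(f)\ge\alpha_0\sum_kk\|f_k\|_2^2$, where $f_k$ is the component of degree $k$ in $y$. By (10),

$$\alpha_0\int\operatorname{Ent}_y(f^2)\,d\nu\le\big(12+\log^+\tfrac1a\big)\mathcal E^\star(f).$$

Put $\Theta=\alpha_0+\theta$. Applying (3) to the pair $(\alpha_0,\theta)$ gives

$$\alpha_0\int\operatorname{Ent}_s(f^2)\,d\mu_\alpha\le\frac{\alpha_0}\Theta\Big(12+\log^+\frac{\Theta}{(1+\Theta)\min(\alpha_0,\theta)}\Big)\mathcal E^\star(f)\le\big(13+\log^+\tfrac1a\big)\mathcal E^\star(f).$$

The last step uses $t\log(1/t)\le1$ if $\alpha_0\le\theta$, and $\theta\ge a$ otherwise. Subadditivity of entropy for product measures now gives the upper bound in (4).

The lower bound 2 follows from the spectral gap. For the other lower bound, suppose $\alpha_1=a$, put $b=\theta-a$, and take $f=x_1(x_2+\dots+x_n)$. Then

$$\frac{\mathcal E^\star(f)}{\|f\|_2^2}=\frac{\alpha_0}{a+1}+\frac{\alpha_0}{b+1}\le2\alpha_0 .$$

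Using $\log(t-1)\le\psi_0(t)\le\log t$ and $(b+1)/b\ge(\Theta+1)/\Theta$,

$$\begin{aligned}\frac{\operatorname{Ent}(f^2)}{\|f\|_2^2}&=2\psi_0(a+2)+2\psi_0(b+2)-4\psi_0(\Theta+4)+\log\frac{(\Theta)_4}{(a)_2(b)_2}\\&\ge\log\frac{(a+1)(b+1)(\Theta)_4}{ab\,(\Theta+4)^4}\ge\log\frac6{256\,a}\ge\log\frac1a-4.\qquad∎\end{aligned}$$

## 6. Proof of Theorem 1

For $c>0$ put $J(f)=c\int f^2\log|f|\,d\mu_\alpha-\mathcal E_\alpha(f)$. Inequality (1) says that $J\le0$ on functions of unit norm.

**Lemma 11.** *For all $\alpha$ and $c>0$, $J$ attains its maximum $\lambda\ge0$ on $\{f\in H_\alpha:\|f\|_2=1\}$ at a nonnegative function. Every nonnegative maximizer $u$ is smooth and strictly positive, and satisfies $L_\alpha u+cu\log u=\lambda u$.*

*Proof.* Jensen's inequality and the embedding in (F2) give $\operatorname{Ent}(f^2)\le K+K\log(1+\mathcal E_\alpha(f))$ for $\|f\|_2=1$. So maximizing sequences are bounded in $H_\alpha$. Compactness of the embedding gives a maximizer, which we may replace by its absolute value. The stated equation is its Euler–Lagrange equation; the multiplier is identified by testing against $u$.

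For every $\delta>0$, $|u\log u|\le K_\delta(1+u^{1+\delta})$. Taking $\delta$ small and iterating the resolvent bound in (F2) shows that $u$ is bounded.

For $A\ge1$, minimizing over $s\ge0$ gives $(A-\lambda)s+cs\log s\ge-Ke^{-A/c}$, with $K$ independent of $A$. So $h=u+Ke^{-A/c}$ satisfies $(A-L_\alpha)h\ge0$. Therefore

$$u+Ke^{-A/c}\ge e^{-At}P_t^\alpha h\ge e^{-At}d(t)\mu_\alpha(u).$$

Taking $t=1/(2c)$ and $A$ large gives $\inf u>0$. Lemma 5 gives smoothness. ∎

This also proves the description of $\kappa$ by (2). If $c>C(\alpha)$, then $\lambda>0$, and $U=e^{-\lambda/c}u$ solves $L_\alpha U+cU\log U=0$ with $m=\|U\|_2^2<1$. Conversely, any such solution has $\frac c2\operatorname{Ent}(U^2)-\mathcal E_\alpha(U)=-\frac c2m\log m>0$, so $c>C(\alpha)$.

Now fix $c=\kappa(a,\theta-a)$, and let $u$ be any nonnegative maximizer. Its potential is $V=c\log u+c-\lambda$.

**The maximizer is monotone.** If $a\ge\frac12$, this follows from (7) and Lemma 9.

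Suppose $\theta\le\frac15$. Applying (3) to $(a,\theta-a)$ gives $c\le\theta$ and $c\ell\le2\theta$. Also $\log\frac1a\le\ell+\log\frac{1+\theta}\theta$. Hence

$$B:=\tfrac c2\big(12+\log\tfrac1a\big)\le\theta\big(7+\tfrac12\log\tfrac{1+\theta}\theta\big)<2 .$$

Fix $i\ne j$ and put $\beta=\alpha+e_i+e_j$. Let $\psi\in H_\beta$ have mean zero and unit norm for $\mu_\beta$. By (F1), $\mathcal E_\beta(\psi)\ge\theta+2$. By (3) applied to $\beta$,

$$\tfrac c2\operatorname{Ent}_{\mu_\beta}(\psi^2)-\mathcal E_\beta(\psi)\le\Big(\frac B{\theta+2}-1\Big)\mathcal E_\beta(\psi)\le B-\theta-2 .$$

The entropy inequality and (F3) give

$$\int\psi^2\log u^2\,d\mu_\beta\le\operatorname{Ent}_{\mu_\beta}(\psi^2)+\log\mu_\beta(u^2),\qquad\mu_\beta(u^2)\le\frac{\theta(\theta+1)}{4a^2}.$$

Since $\lambda\ge0$, we conclude that

$$\begin{aligned}\mu_\beta(V\psi^2)-\mathcal E_\beta(\psi)&\le c+\frac c2\log\frac{\theta(\theta+1)}{4a^2}+B-\theta-2\\&\le\frac32c\ell+c\Big(7+\log\frac{(1+\theta)^2}{2\theta}\Big)-\theta-2\\&\le\theta+\Big[\theta\Big(8+\log\frac{(1+\theta)^2}{2\theta}\Big)-2\Big].\end{aligned}$$

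The bracket increases on $(0,\frac15]$. At $\theta=\frac15$ it equals $\frac15(8+\log3.6)-2<-0.14$.

By the min-max principle, the second eigenvalue of $L_\beta+V$ is less than $\theta$. By (6), $D_{ij}u$ is a multiple of the ground state, possibly zero. So $u$ is monotone.

**The constant.** Relabel so that $u$ is ordered. Apply Proposition 8 with $\Phi(s)=cs^2\log s$ and $b=a$. It gives $\lambda=J(u)\le S_{(a,\theta-a)}(\Phi)=0$. Thus $C(\alpha)\ge c$, and (F4) gives equality.

**The extremals.** A normalized nonnegative extremal is a maximizer, so it is smooth, positive and monotone. If it is nonconstant, Proposition 7 and (7) show that it equals $U(x_i)$ with $U'>0$.

Suppose that $\alpha_i>a$. For the parameter $(a,\alpha_i-a,\theta-\alpha_i)$, the function $U(x_1+x_2)$ is an ordered solution with $J=0$ and $m=2$. Proposition 7 and (7) produce a positive ordered function of unit norm with $J>0$. This contradicts Proposition 8 with $b=a$. Hence $\alpha_i=a$. ∎

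## 7. Proof of Theorem 4

For a form with a spectral gap, the Nash inequality with exponent $p$ is equivalent to $\|P_t\|_{1\to\infty}\le Kt^{-p}$ for $t\le1$. It is also equivalent to

$$\|f\|_2^2\le Kr\,\mathcal E(f)+Kr^{-p}\|f\|_1^2\qquad\text{for all small }r>0\tag{12}$$

(see [WZ, §1.1]). It suffices to check (12) for dyadic $r$. Write $p=p(\alpha)$, and note that $p\ge\frac12$.

**Upper bound for $\mathcal E_\alpha$.** On $\{x_j\ge\frac1{2n}\}$, use the coordinates $(x_i)_{i\ne j}$. There $\Gamma(f)\ge\frac1{2n}\sum_{i\ne j}x_i(\partial_if)^2$, and $\mu_\alpha$ is comparable to $\prod_{i\ne j}x_i^{\alpha_i-1}dx_i$.

By [WZ, §3.2], this product form on the unit cube satisfies (12) with exponent $\sum_{i\ne j}\max(\alpha_i,\frac12)\le p$. Choose smooth $\chi_j$ supported in $\{x_j>\frac1{2n}\}$ with $\sum\chi_j^2=1$. Apply the product inequality to each $\chi_jf$ and sum. The error term $Kr\|f\|_2^2$ is absorbed for small $r$.

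**Upper bound for $\mathcal E^\star$.** Put $P=\alpha_0+2p$ and $\mu=\nu\otimes\mu_\alpha$, and use the coordinates of (11). Fix a small dyadic $r$. We treat three regions.

*The region $s\ge\frac12$.* We have $p((\alpha_0,\alpha))\le P$. Indeed, omitting the index $0$ in its definition gives at most $2p$, and omitting another index gives at most $\max(\alpha_0,\frac12)+p$.

Also, $\bar\Gamma\le4\Gamma^\star$ on $\{s\ge\frac14\}$. Apply the Fleming–Viot bound to $\chi(s)f$, where $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,1]$. This gives

$$\int_{s\ge1/2}f^2d\mu\le Kr\big(\mathcal E^\star(f)+\|f\|_2^2\big)+Kr^{-P}\|f\|_1^2 .$$

*The region $r\le s\le\frac12$.* For dyadic $\sigma\in[r,\frac14]$, let $\Sigma=\{\sigma\le s\le2\sigma\}$. Consider the product of the Neumann heat semigroup in $s$ with $P_t^\alpha$. At time $t=r\sigma\le\sigma^2$, its kernel with respect to $ds\,d\mu_\alpha$ is at most $Kt^{-1/2-p}$.

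Every symmetric Markov semigroup satisfies $\|f\|_2^2\le t\mathcal E(f)+\|P_t\|_{1\to\infty}\|f\|_1^2$. On $\Sigma$, the measure $\mu$ is comparable to $\sigma^{\alpha_0-1}ds\,d\mu_\alpha$, and $\Gamma^\star(f)$ is comparable to $\sigma((\partial_sf)^2+\Gamma_y(f))$. Therefore

$$\int_\Sigma f^2d\mu\le Kr\int_\Sigma\Gamma^\star(f)\,d\mu+K\sigma^{1-\alpha_0}(r\sigma)^{-1/2-p}\Big(\int_\Sigma|f|\,d\mu\Big)^2 .$$

The total exponent of $\sigma$ is $\frac12-\alpha_0-p<0$. So the last coefficient is at most $Kr^{-P}$, and we may sum over $\sigma$.

*The region $s\le r$.* If $h(2)=0$, then $\alpha_0\int_0^2h^2s^{\alpha_0-1}ds=-2\int_0^2hh's^{\alpha_0}ds$. Cauchy–Schwarz gives $\int_0^2h^2s^{\alpha_0-1}ds\le K\int_0^2h'^2s^{\alpha_0}ds$. Insert a cutoff equal to 1 on $[0,1]$, rescale by $r$, and integrate in $y$. This yields

$$\int_{s\le r}f^2d\mu\le Kr\,\mathcal E^\star(f)+K\int_{r\le s\le2r}f^2d\mu .$$

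The last integral has already been bounded.

Adding the three regions and absorbing $Kr\|f\|_2^2$ proves (12) with exponent $P$.

**Sharpness.** Suppose that (12) holds with exponent $p'$. By Cauchy–Schwarz, any nonzero functions $f_\varepsilon$ with $\mathcal E(f_\varepsilon)\le K\varepsilon^{-1}\|f_\varepsilon\|_2^2$ have supports of measure at least a constant times $\varepsilon^{p'}$, for small $\varepsilon$.

Let $j$ attain the maximum in $p(\alpha)$. Let $h_\varepsilon$ be a product of rescaled bump functions of the $x_i$, $i\ne j$. The $i$-th bump is supported in $[\varepsilon,2\varepsilon]$ if $\alpha_i\ge\frac12$, and in $[\frac1{2n},\frac1{2n}+\sqrt\varepsilon]$ otherwise. Then

$$\mathcal E_\alpha(h_\varepsilon)\le K\varepsilon^{-1}\|h_\varepsilon\|_2^2,\qquad\mu_\alpha(\operatorname{supp}h_\varepsilon)\le K\varepsilon^{p}.\tag{13}$$

So $p'\ge p$ for $\mathcal E_\alpha$.

For $\mathcal E^\star$, take $f_\varepsilon=\chi(s/\varepsilon)h_{\varepsilon^2}(y)$, with $\chi$ a bump supported in $[1,2]$. By (11) and (13), $\mathcal E^\star(f_\varepsilon)\le K\varepsilon^{-1}\|f_\varepsilon\|_2^2$, and the support has measure at most $K\varepsilon^{\alpha_0+2p}$. So $p'\ge P$. ∎

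**The threshold in Theorem 2.** Let $n\ge3$, and let two of the $\alpha_i$ be less than $\frac12$. Then

$$p(\alpha)>p_1:=p((a,\theta-a))=\max(\tfrac12,\theta-a).$$

Take $\Phi=cs^2\log s$ with $c$ large. A unit-norm function satisfies $\operatorname{Ent}(f^2)\ge-\log\mu_\alpha(\operatorname{supp}f)$. So (13) with $\varepsilon=1/c$ gives $S_\alpha(\Phi)\ge\frac c2(p(\alpha)\log c-K)$.

On the other hand, unit-norm functions satisfy $\operatorname{Ent}(f^2)\le2t\mathcal E(f)+\log\|P_{2t}\|_{1\to\infty}$ [D, Theorem 2.2.3]. With $t=1/c$, this gives $S_{(a,\theta-a)}(\Phi)\le\frac c2(p_1\log c+K)$. Hence Theorem 2(ii) fails for large $c$. ∎
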